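\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EV}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Nearest neighbour interchanges on cladograms:\\ mixing within a logarithm of relaxation}
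\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nearest neighbour interchange chain is the basic local Markov chain on binary trees with $n$ labelled leaves. We prove that its total variation mixing time is at most $C\log n$ times its relaxation time, where the general bound loses a factor $n\log n$. Together with an estimate of the relaxation time, this shows that the chain mixes in $O(n^{63/32}\log n)$ moves. It is therefore polynomially faster than the down-up chain behind the Aldous diffusion, although it needs at least order $n^2$ moves to mix in $L^2$. The upper bounds persist when other symmetric moves are added. The proof exploits swaps of labels that leave the tree unchanged. A spectral estimate shows that these swaps randomize all but $n^{7/8}$ labels, and Fourier analysis on the symmetric group deals with the rest.
\end{abstract}

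\section{Introduction}

The uniform distribution on binary trees with $n$ labelled leaves is the discrete counterpart of the Brownian continuum random tree \cite{Aldous93} and the simplest target for Markov chain Monte Carlo in phylogenetics. Aldous \cite{Aldous00} studied a down-up chain for this distribution, in which a random leaf is moved to a random edge. That chain needs order $n^2$ moves to relax \cite{Schweinsberg} and to mix \cite{FT}. On this time scale it has a continuum limit, the Aldous diffusion \cite{FPRW23,LMW}. The Poisson--Dirichlet interval partition diffusions of Forman, Pal, Rizzolo and Winkel \cite{FPRW21} are the building blocks of the limit: they describe the evolving masses of the subtrees along a path.

Much less is known about the local move that is standard in phylogenetic software. The purpose of this paper is to bound the mixing time of the chain that it generates.

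\begin{definition}
A \emph{cladogram} is an unrooted tree with labelled leaves whose internal vertices have degree three. We write $\Omega_n$ for the set of cladograms with labels $[n]=\{1,\dots,n\}$, and $\pi$ for the uniform law on $\Omega_n$. Contracting one of the $n-3$ internal edges creates a vertex of degree four, which can be resolved into an edge in three ways. In the \emph{nearest neighbour interchange (NNI) chain}, each internal edge is, at rate one, contracted and resolved uniformly at random.
\end{definition}

The NNI chain is reversible with respect to $\pi$ and makes on average $n-3$ moves per unit time. We write $\tau_n$ for its relaxation time, the inverse of its spectral gap. For a chain on $\Omega_n$ with semigroup $(P_s)$, the mixing time is
\[
 \tmix=\inf\Big\{s\ge0\colon \max_{t\in\Omega_n}\TV{P_s(t,\cdot)-\pi}\le\tfrac14\Big\}.
\]
Throughout, $c$ and $C$ denote positive constants that do not depend on $n$.

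\subsection{Main results}

Since $\log|\Omega_n|$ has order $n\log n$, general theory \cite{LP} places the mixing time of the NNI chain between $c\tau_n$ and $C\tau_n\,n\log n$. Our main theorem removes the factor $n$.

Call a continuous-time chain on $\Omega_n$ \emph{admissible} if its jump rates are symmetric, are invariant under permutations of the labels, and are at least those of the NNI chain. For example, one may add down-up moves or symmetric subtree prune-and-regraft moves to the NNI chain, at any rate.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all $n\ge4$, every admissible chain on $\Omega_n$ has $\tmix\le C\tau_n\log n$. In particular, the NNI chain satisfies
\[
 \tau_n\log2\ \le\ \tmix\ \le\ C\,\tau_n\log n .
\]
\end{theorem}

The proof does not require the order of $\tau_n$, which we do not determine. To obtain an explicit bound we combine it with an estimate of $\tau_n$, proved in Appendix \ref{app:gap}.

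\begin{theorem}\label{thm:sub}
Every admissible chain has $\tmix\le Cn^{31/32}\log n$. In particular, the NNI chain mixes in $O(n^{63/32}\log n)$ moves.
\end{theorem}

The distance to stationarity at time $k\tmix$ is at most $2^{-k}$. Theorem \ref{thm:sub} and the Markov property therefore describe the NNI chain on the time scale of the Aldous diffusion.

\begin{corollary}\label{cor:indep}
Let $X$ be the NNI chain from any initial trees, and fix $0<s_1<\dots<s_k$. As $n\to\infty$, the law of $(X_{ns_1},\dots,X_{ns_k})$ is within $o(1)$ of $\pi^{\otimes k}$ in total variation.
\end{corollary}

So, with $n^2$ moves per unit time, the rescaled trees at distinct positive times converge to independent Brownian continuum random trees. Their spinal interval partitions converge to independent Poisson--Dirichlet $(\frac12,\frac12)$ partitions \cite{PW}.

The usual way to pass from relaxation to mixing at a logarithmic cost is a logarithmic Sobolev inequality, which bounds the distance in $L^2$. No such argument can prove Theorem \ref{thm:main}, for the following reason.

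\begin{proposition}\label{prop:L2}
For the NNI chain and large $n$, there is $t\in\Omega_n$ such that $\|P_s(t,\cdot)/\pi-1\|_{L^2(\pi)}\ge1$ for all $s\le n/4$.
\end{proposition}

Thus mixing in $L^2$ is polynomially slower than mixing in total variation. We expect that the logarithm in Theorem \ref{thm:main} is needed, because $n$ labels should detect a bias of order $n^{-1/2}$, but we have not proved this.

\begin{conjecture}
The NNI chain satisfies $\tmix\ge c\,\tau_n\log n$.
\end{conjecture}

\subsection{Mixing labels by invisible swaps}

The \emph{shape} of a cladogram is its orbit under permutations of the labels. Entropy methods suffice to mix the shape. The difficulty lies in the labels, which carry most of the entropy.

A \emph{cherry} is a pair of leaves with a common neighbour. Exchanging the two labels of a cherry does not change the cladogram, so we may insert such swaps at random without changing the law of the chain. Given the trajectory of the chain, the swaps form a card shuffle on a graph that varies in time. We analyse this shuffle in two steps.

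First we reveal the labels one at a time, and show that each is randomized by swaps with those not yet revealed. Such swaps become rare when few labels remain. However, small subtrees equilibrate much faster than the whole tree. This compensates for the rarity, with no loss in the rate, until only $n^{7/8}$ labels are left.

At that point the conditional law of the shuffle is close to one with density at most $\exp(n^{0.9})$. The first step also shows that, on half of the labels, the chain conjugates successive runs of the shuffle by nearly independent uniform permutations. The second step is to show that a bounded number of randomly conjugated laws with such densities have a nearly uniform convolution.

\subsection{Bigger picture: a problem of Aldous and related chains}

Aldous \cite[Section 4]{AldousOP} posed the problem of mixing times for the NNI chain, under the name branch-rotation chain, together with the flip walk on triangulations of a polygon. He suggested a relaxation time of order $n^{3/2}$ moves. The best published upper bound for the NNI chain that we know is a relaxation time of $O(n^4)$ moves, due to Spade, Herbei and Kubatko \cite{SHK}. Both references use rooted trees, which are included here by regarding the root as a leaf.

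For triangulations, Eppstein and Frishberg \cite{EF} proved mixing in $n^3$ moves, and the latest version of the paper of Alev, Frishberg, Sarantis and Tetali \cite{AFST} gives $n^{5/2}$, both up to logarithms. That walk has no labels to mix. Section \ref{sec:shape} adapts the recursion on the central triangle used in \cite{AFST}.

For the down-up chain, the relaxation time was found in 2002 \cite{Schweinsberg} and the mixing time only recently, by F\'eray and Teyssier \cite{FT}. Their coupling is specific to that chain, and they single out the passage from shapes to labelled trees as the obstacle to a spectral approach. The convergence of the down-up chain is presented in \cite{FPRW23} as a likely instance of an invariance principle. Corollary \ref{cor:indep} shows that such a principle cannot include the NNI chain on the same time scale.

Theorem \ref{thm:main} is in the spirit of comparisons between many particles and one particle on a fixed graph; see Oliveira \cite{Oliveira} and Alon and Kozma \cite{AK}. The idea of revealing cards one at a time and bounding a conditional second moment comes from Morris, Rogaway and Stegers \cite{MRS}. Our Fourier argument combines the Plancherel method \cite{Diaconis} with a dimension bound as in \cite{Gowers} and an elementary level-$k$ inequality; see \cite{FKLM} for finer inequalities of this kind.

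\subsection{Structure}

Section \ref{sec:prelim} collects basic facts and proves Proposition \ref{prop:L2}. Section \ref{sec:shape} treats the shape. Section \ref{sec:labels} treats the labels and proves Theorem \ref{thm:main}, using a lemma on the symmetric group that is proved in Appendix \ref{app:conv}. Appendix \ref{app:gap} bounds $\tau_n$ and proves Theorem \ref{thm:sub}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clades, blocks and the Dirichlet form}

We identify an edge of a cladogram with the bipartition of the labels that it induces. Its two sides are called \emph{clades}. For a permutation $\sigma$, the tree $\sigma t$ is obtained from $t$ by replacing each label $x$ with $\sigma(x)$. For $W\subset[n]$, we write $U_W\mu$ for the average of a measure $\mu$ on $\Omega_n$ over the group $\Sym(W)$.

We have $|\Omega_n|=(2n-5)!!$. A clade of size $k$, together with a root, carries one of
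\begin{equation}\label{eq:count}
 (2k-3)!!\asymp k!\,2^k\,k^{-3/2}
\end{equation}
cladograms, where $(-1)!!=1$. If $k\ge2$, two given labels of the clade form a cherry in a proportion $1/(2k-3)$ of them.

The \emph{fibre} of an internal edge $e$ of $t$ consists of the three trees obtained by contracting and resolving $e$. They share all edges other than $e$. Let $\nabla_ef(t)$ be $f(t)$ minus the average of $f$ over this fibre. The NNI chain has generator $-L$, where
\[
 Lf=\sum_e\nabla_ef,\qquad \cE(f)=\langle f,Lf\rangle=\EV\sum_e(\nabla_ef)^2 .
\]
Sums over $e$ run over internal edges. Expectations and norms of functions on $\Omega_n$ refer to $\pi$. An admissible chain has a self-adjoint generator $-\cA$ that commutes with relabelling and satisfies $\langle f,\cA f\rangle\ge\cE(f)$. We set $\tau_n=0$ for $n\le3$.

A \emph{block} is a connected part of $t$ that becomes a cladogram when its boundary points are regarded as leaves. Suppose that, given a $\sigma$-field $\mathcal F$, the tree is fixed outside a block with $m$ leaves and uniform inside it. Interchanges of the block are interchanges of $t$, so
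\begin{equation}\label{eq:block}
 \Var(f\mid\mathcal F)\le\tau_m\,\EV\Big[\sum_{e\text{ internal to the block}}(\nabla_ef)^2\,\Big|\,\mathcal F\Big].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
Let $S$ be the set of trees in which $[\lfloor n/2\rfloor]$ is a clade. By \eqref{eq:count}, $\pi(S)\le C2^{-n}$. The chain can leave $S$ only by a move at one particular edge, so $P_s(t,S)\ge e^{-s}$ for $t\in S$. By the Cauchy--Schwarz inequality, $\|P_s(t,\cdot)/\pi\|\ge c\,e^{-s}2^{n/2}$.
\end{proof}

\subsection{Inserting a leaf}

Following R\'emy \cite{Remy}, we identify $\Omega_{n+1}$ with the set of pairs $(t,g)$, where $t\in\Omega_n$ and $g$ is the edge of $t$ to which leaf $n+1$ is attached. There are two kinds of interchange of $(t,g)$. Those at internal edges $e\neq g$ of $t$ change $t$ and keep $g$. The others keep $t$ and move the new leaf among the three edges at an internal endpoint $v$ of $g$. Writing $\bar F_v(t)$ for the average of $F(t,g)$ over these three edges, we obtain, for $F\colon\Omega_{n+1}\to\BR$,
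\begin{equation}\label{eq:insert}
 (2n-3)\,\cE(F)=\EV\Big[\sum_e\sum_{g\ne e}\big(\nabla_eF(\cdot,g)(t)\big)^2+\sum_v\sum_{g\ni v}\big(F(t,g)-\bar F_v(t)\big)^2\Big].
\end{equation}

\begin{lemma}\label{lem:mono}
For $m\le n$ we have $\tau_m\le\sqrt{m/n}\,\tau_n$. In particular, $\tau_n\ge\sqrt n/2$ for $n\ge4$.
\end{lemma}

\begin{proof}
Taking $F(t,g)=f(t)$ in \eqref{eq:insert} gives $\tau_{n+1}\ge\frac{2n-3}{2n-4}\tau_n\ge\sqrt{\frac{n+1}{n}}\,\tau_n$ for $n\ge4$. Also $\tau_4=1$.
\end{proof}

This lemma is the only information about $\tau_n$ used in the proof of Theorem \ref{thm:main}. In the next two sections we fix an admissible chain $X$ with semigroup $(P_s)$ and write $\tau=\tau_n$. No constant depends on the chain.

\section{Entropy and the mixing of the shape}\label{sec:shape}

For $h\ge0$ let $\Ent(h)=\EV[h\log h]-\EV[h]\log\EV[h]$. We use a family of logarithmic Sobolev inequalities in which a larger additive defect buys a better constant.

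\begin{lemma}\label{lem:lsi}
There is $C$ such that, for all $n\ge4$, $i\ge0$ and all $f\colon\Omega_n\to\BR$ that depend only on the shape,
\[
 \Ent(f^2)\le\kappa_i\,\cE(f)+D_i\,\EV[f^2],\quad\text{where }\ \kappa_i=C(i+1)(\tfrac34)^{i/2}\,\tau\log n,\ \ D_i=C4^i\log n .
\]
\end{lemma}

\begin{proof}
Call $f\colon\Omega_m\to\BR$ \emph{$k$-symmetric} if, for some set of at most $k$ tagged labels, it is invariant under permutations of the untagged labels. A cladogram with $m\ge4$ leaves has either a unique edge that splits the leaves into equal halves, or a unique vertex whose three branches each hold fewer than $m/2$ leaves. Let $\cP$ be the resulting partition of the labels into two or three clades.

Given $\cP$, the branches are independent uniform cladograms. Each has at most $m/2+1\le3m/4$ leaves, counting its root. If $f$ is $k$-symmetric, then it is $(k+1)$-symmetric on each branch when the others are frozen. Put $F=\EV[f^2\mid\cP]$. The chain rule and tensorization of entropy give
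\begin{equation}\label{eq:chain}
 \Ent(f^2)\le\Ent(F)+\EV\sum_j\Ent_j(f^2),
\end{equation}
where $\Ent_j$ is entropy with respect to the $j$th branch.

The function $F$ is constant on the orbits of $\cP$ under permutations of the untagged labels. An orbit with part sizes $m_j$ contains at least $\frac16m^{-k}m!/\prod_jm_j!$ partitions. By \eqref{eq:count}, it has probability at least $p=cm^{-k-2}$. Any $h\ge0$ that is constant on orbits thus satisfies $h\le\EV[h]/p$, and hence $\Ent(h)\le\log(1/p)\,\EV[h]$. We apply this to $h=F$ and to $h=(\sqrt F-\EV\sqrt F)^2$. By Rothaus's inequality \cite{Rothaus}, $\Ent(g^2)\le\Ent((g-\EV g)^2)+2\Var(g)$. Since also $\Var(\sqrt F)\le\Var(f)$, we get
\begin{equation}\label{eq:top}
 \Ent(F)\le C(k+1)\log m\cdot\min\big\{\EV[f^2],\ \tau_m\cE(f)\big\}.
\end{equation}

Now iterate \eqref{eq:chain}. In generation $j$ there are at most $3^j$ branches. They have disjoint sets of internal edges, at most $(3/4)^jm$ leaves each, and at most $k+j$ tags each. Using the second bound in \eqref{eq:top} in every generation, together with Lemma \ref{lem:mono}, we find
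\begin{equation}\label{eq:lsi}
 \Ent(f^2)\le C\log m\sum_{j\ge0}(k+j+1)(\tfrac34)^{j/2}\,\tau_m\cE(f)\le C(k+1)\,\tau_m\log m\ \cE(f).
\end{equation}
To prove the lemma, start from $m=n$ and $k=0$. In generations $j<i$ use the first bound in \eqref{eq:top}; this contributes a defect of at most $C\sum_{j<i}3^j(j+1)\log n\le C4^i\log n$. Then apply \eqref{eq:lsi} and Lemma \ref{lem:mono} to the branches of generation $i$.
\end{proof}

\begin{proposition}\label{prop:shape}
For every $\eta\in(0,1)$ there is $C_\eta$ such that $\TV{U_{[n]}P_s(t,\cdot)-\pi}\le\eta$ for all $t\in\Omega_n$ and $s\ge C_\eta\tau\log n$.
\end{proposition}

\begin{proof}
The density $h_s$ of $U_{[n]}P_s(t,\cdot)$ depends only on the shape. By the inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ and Lemma \ref{lem:lsi},
\[
 \frac{d}{ds}\Ent(h_s)\le-4\,\cE\big(\sqrt{h_s}\big)\le-\frac4{\kappa_i}\big(\Ent(h_s)-D_i\big)\qquad\text{for every }i\ge0.
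\]
If the entropy is at most $2D_{i+1}=8D_i$, then after a further time $\kappa_i$ it is at most $2D_i$, because $7e^{-4}<1$. Hence $\Ent(h_{s_0})\le2D_0\le C\log n$ at time $s_0=\sum_i\kappa_i\le C\tau\log n$.

Let $M=2(\Ent(h_{s_0})+1)/\eta$. Since $\EV[h\log^+h]\le\Ent(h)+1$ for any density $h$, the part of $h_{s_0}$ on $\{h_{s_0}>e^M\}$ has mass at most $\eta/2$. The other part has $L^2$ norm at most $e^{M/2}$. The spectral gap of $\cA$ is at least $1/\tau$, so the total variation distance at time $s_0+s$ is at most $\eta/2+e^{M/2-s/\tau}$.
\end{proof}

\section{Cherry stirring and the mixing of the labels}\label{sec:labels}

Throughout this section, $n$ is larger than a suitable absolute constant and $w_0=\lceil n^{7/8}\rceil$.

\subsection{Cherry stirring}

\begin{definition}
Let $B\subset[n]$. The \emph{$B$-stirring driven by $X$} is the following process $(\sigma_s)$ in $\Sym(B)$, started from the identity. Given $X$, for each cherry $\{x,y\}\subset B$ of $X_s$, the permutation $\sigma_s$ is multiplied on the right by the transposition $(x\,y)$ at rate one.
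\end{definition}

\begin{lemma}\label{lem:invisible}
Given $X_0$, the process $(\sigma_sX_s)$ has the same law as $(X_s)$. This remains true if some of the swaps are suppressed according to a rule that depends only on the past.
\end{lemma}

\begin{proof}
A swap does not change $\sigma_sX_s$, because $(x\,y)X_s=X_s$. When $X$ jumps from $t$ to $t'$, the process jumps from $\sigma_st$ to $\sigma_st'$. These two transitions have the same rate under $\cA$.
\end{proof}

\subsection{A spectral gap for one label among few}

Let $W\subset[n]$. Write $|\cdot|$ for the Euclidean norm on $\BR^W$ and $V$ for the subspace of vectors with zero sum. For $t\in\Omega_n$, let $H(t)$ be the symmetric matrix with quadratic form
\[
 u\cdot H(t)u=\sum_{\text{cherries }\{x,y\}\subset W\text{ of }t}(u_x-u_y)^2 .
\]
On $V$, the mean of $H$ only has order $|W|/n$. The point of the next result is that this small factor does not appear in it.

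\begin{proposition}\label{prop:gap}
If $|W|\ge w_0$, then every $u\colon\Omega_n\to V$ satisfies
\[
 \EV|u|^2\le85\,\tau\,\big(\cE(u)+\EV[u\cdot Hu]\big),\qquad\text{where }\ \cE(u)=\sum_{x\in W}\cE(u_x).
\]
\end{proposition}

\begin{proof}
Let $m=\lfloor n^{1/3}\rfloor$. Two clades of size at most $m$ are nested or disjoint, so the maximal ones form a partition $\mathcal B$ of $[n]$. Rearranging the tree inside a member of $\mathcal B$ does not change $\mathcal B$. Let $J(t)$ be the orthogonal projection of $\BR^W$ that subtracts from each coordinate the average over the labels of $W$ in the same member of $\mathcal B$. Thus
\begin{equation}\label{eq:J}
 u\cdot Ju=\sum_{A\in\mathcal B\colon A\cap W\neq\emptyset}\ \frac1{|A\cap W|}\sum_{\{x,y\}\subset A\cap W}(u_x-u_y)^2 .
\end{equation}

\emph{Step 1.} We show that the mean of $J$ is bounded below on $V$. Collapsing each member of $\mathcal B$ to a leaf gives a cladogram with $|\mathcal B|-3$ internal edges. In $t$, each of these edges has more than $m$ leaves on either side. By \eqref{eq:count},
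\[
 \EV|\mathcal B|\le3+C\sum_{m<k\le n/2}\frac{n^{5/2}}{k^{3/2}(n-k)^{3/2}}\le Cn^{5/6}\le\frac{|W|}2 .
\]
The matrix $\EV J$ annihilates constants and commutes with $\Sym(W)$, so it acts on $V$ as a scalar. Since $\tr J\ge|W|-|\mathcal B|$, this scalar is at least $1/2$.

\emph{Step 2.} We bound $J$ in terms of $H$ and $\cE$. Condition on $A\in\mathcal B$ and on the tree outside $A$, and write $\EV_A$ and $\Var_A$ for the conditional mean and variance. Take distinct $x,y\in A\cap W$ and put $g=u_x-u_y$. Let $\chi$ be the indicator that $\{x,y\}$ is a cherry, so that $\EV_A\chi\ge1/(2m)$. From $(\EV_Ag)^2\chi\le2g^2\chi+2(g-\EV_Ag)^2$ we get
\[
 \EV_A[g^2]\le4m\,\EV_A[g^2\chi]+5m\Var_A(g).
\]
We insert this in \eqref{eq:J}, use $\Var_A(g)\le2\Var_A(u_x)+2\Var_A(u_y)$, and apply \eqref{eq:block}. This gives
\[
 \EV[u\cdot Ju]\le4m\,\EV[u\cdot Hu]+10m\,\tau_{m+1}\,\cE(u)\le8\tau\,\EV[u\cdot Hu]+20\tau\,\cE(u).
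\]
The last inequality follows from Lemma \ref{lem:mono} and $m^3\le n$.

\emph{Step 3.} Let $\bar u=\EV u\in V$, so that $\EV|u-\bar u|^2\le\tau\cE(u)$. By Steps 1 and 2,
\[
 |\bar u|^2\le2\,\EV[\bar u\cdot J\bar u]\le4\,\EV[u\cdot Ju]+4\,\EV|u-\bar u|^2\le32\tau\,\EV[u\cdot Hu]+84\tau\,\cE(u).
\]
Adding $\EV|u-\bar u|^2$ completes the proof.
\end{proof}

\subsection{All but $n^{7/8}$ labels}

Put $\eta=10^{-3}$ and $T=\max\{500,C_\eta\}\,\tau\log n$, with $C_\eta$ as in Proposition \ref{prop:shape}.

\begin{proposition}\label{prop:most}
Let $X$ be stationary, let $W_0\subset B\subset[n]$ with $|W_0|=w_0$, and let $\sigma$ be the $B$-stirring driven by $X$. Let $\varepsilon$ be the total variation distance between the conditional law of the coset $\Sym(W_0)\sigma_T$ given $X$ and the uniform law on such cosets in $\Sym(B)$. Then $\EV\varepsilon\le1/n$.
\end{proposition}

\begin{proof}
List $B\setminus W_0$ as $b_1,b_2,\dots$. Specifying the coset is the same as specifying the values $z_i=\sigma_T^{-1}(b_i)$. Let $\varepsilon_i$ be the total variation distance between the conditional law of $z_i$, given $X$ and $z_1,\dots,z_{i-1}$, and the uniform law on $B\setminus\{z_1,\dots,z_{i-1}\}$. Coupling the coordinates successively gives $\EV\varepsilon\le\sum_i\EV\varepsilon_i$.

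Fix $i$ and put $W=B\setminus\{b_1,\dots,b_{i-1}\}$. We construct $\sigma$ in two stages. Let $\beta$ be the $B$-stirring driven by $X$ in which the swap of a cherry $\{x,y\}$ is suppressed whenever $\{\beta_s(x),\beta_s(y)\}\subset W$. By Lemma \ref{lem:invisible}, $Y_s=\beta_sX_s$ is a stationary copy of the chain. Given $(X,\beta)$, let $\omega$ be the $W$-stirring driven by $Y$. We have
\[
 \omega\,(\beta(x)\ \beta(y))\,\beta=\omega\beta\,(x\,y),
\]
so the jumps of $\omega$ restore exactly the suppressed swaps. Hence $\sigma_s=\omega_s\beta_s$ is the $B$-stirring driven by $X$.

In this construction $z_j=\beta_T^{-1}(b_j)$ for $j<i$, and $z_i=\beta_T^{-1}(\omega_T^{-1}(b_i))$. Let $u_s\in V$ be the conditional law of $\omega_s^{-1}(b_i)$ given $(X,\beta)$, minus the uniform law on $W$. By convexity of total variation,
\begin{equation}\label{eq:epsi}
 \EV\varepsilon_i\le\big(n\,\EV|u_T|^2\big)^{1/2}.
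\end{equation}

The vector $u_s$ solves $\partial_su_s=-H(Y_s)u_s$, and $u_0$ is deterministic with $|u_0|\le1$. Define $q_s\colon\Omega_n\to V\otimes V$ by $q_s(t)=\EV[u_s\otimes u_s\mid Y_s=t]$. As $Y$ is stationary and has symmetric rates,
\[
 \partial_sq_s=-(\cA+H\otimes I+I\otimes H)\,q_s .
\]
The operator in brackets is self-adjoint on $L^2(\pi;V\otimes V)$. It dominates $L+H\otimes I$, which is at least $1/(85\tau)$ by Proposition \ref{prop:gap}. Therefore
\[
 \EV|u_T|^2=\EV\tr q_T\le\sqrt n\,\|q_T\|\le\sqrt n\,e^{-T/(85\tau)}.
\]
By \eqref{eq:epsi}, $\EV\varepsilon\le n^{7/4}e^{-T/(170\tau)}\le1/n$.
\end{proof}

\begin{corollary}\label{cor:most}
If $|W|\ge w_0$ and $X_0\sim\pi$, then $\EV\TV{U_WP_T(X_0,\cdot)-\pi}\le\eta+1/n$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:most} with $B=[n]$ and $W_0\subset W$. Let $\gamma$ be an independent uniform element of $\Sym(W)$. Given $X$, the permutation $\gamma\sigma_T$ is within $\varepsilon$ of uniform on $\Sym([n])$. By Lemma \ref{lem:invisible}, the law of $\gamma\sigma_TX_T$ given $X_0$ is $U_WP_T(X_0,\cdot)$. This law is therefore within $\EV[\varepsilon\mid X_0]$ of $U_{[n]}P_T(X_0,\cdot)$, and Proposition \ref{prop:shape} applies.
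\end{proof}

\subsection{The remaining labels}

Revealing labels one at a time cannot finish the proof, since the last two labels are unlikely to meet by time $T$. We use the following lemma instead. It is proved in Appendix \ref{app:conv}. We write $\upsilon$ for the uniform law on $S_N$, and $\nu(\sgn)$ for the mean of the sign under a law $\nu$.

\begin{lemma}\label{lem:conv}
Let $\nu$ be a random probability measure on $S_N$ whose distribution is invariant under conjugation. Suppose that $\nu\le\exp(N^{0.9})\,\upsilon$ almost surely. If $\nu_1,\dots,\nu_{100}$ are independent copies of $\nu$, then
\[
 \EV\TV{\nu_1*\dots*\nu_{100}-\upsilon}^2\le\EV\big[\nu(\sgn)^2\big]+o(1)
\]
as $N\to\infty$, uniformly in the distribution of $\nu$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound holds for every reversible chain, and the general upper bound covers any bounded range of $n$; see \cite{LP}. So let $n$ be large. Put $N=\lceil n/2\rceil$ and $B=[N]$. In Steps 1--3 the chain $X$ is stationary.

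\emph{Step 1: one run of the stirring.} Let $\nu$ be the conditional law, given $X$, of the $B$-stirring at time $T$. Its distribution $\mathsf M$ is invariant under conjugation by $\Sym(B)$, because the law of $X$ is invariant under relabelling. Let
\[
 G=\{\sigma\in\Sym(B)\colon\nu(\sigma)\le2\,w_0!/N!\}.
\]
Put $\nu'=\nu(\,\cdot\mid G)$ if $\nu(G)\ge1/2$, and $\nu'=\upsilon$ otherwise. The distribution of $\nu'$ is also invariant under conjugation, and $\nu'\le4\,w_0!\,\upsilon\le\exp(N^{0.9})\,\upsilon$.

Take $W_0$ and $\varepsilon$ as in Proposition \ref{prop:most}. A coset that is not contained in $G$ has more than twice its uniform mass. Hence $\nu(G^c)\le2\varepsilon$ and $\TV{\nu-\nu'}\le4\varepsilon$.

Given $X$, the number of swaps is Poisson, with mean $\Lambda$, say. So
\[
 \nu(\sgn)=e^{-2\Lambda}\le\nu(\mathrm{id})\le\varepsilon+w_0!/N!,
\]
and $\EV|\nu'(\sgn)|\le10/n$. Applying Lemma \ref{lem:conv} to $\nu'$, we conclude that
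\begin{equation}\label{eq:iid}
 \EV\TV{\nu_1*\dots*\nu_{100}-\upsilon}=o(1)\qquad\text{if }(\nu_1,\dots,\nu_{100})\sim\mathsf M^{\otimes100}.
\end{equation}

\emph{Step 2: successive runs are nearly independent.} Divide $[0,200T]$ into $200$ phases of length $T$. Now let $\nu_i$ be the conditional law, given $X$, of the $B$-stirring driven by the trajectory in phase $2i$. The distribution of $\nu_i$ given the tree at the start of that phase does not change if the labels of this tree in $[n]\setminus B$ are permuted. So the distribution of $\nu_i$, given the history up to time $(2i-2)T$, is within
\[
 \TV{U_{[n]\setminus B}P_T(X_{(2i-2)T},\cdot)-\pi}
\]
of $\mathsf M$. By Corollary \ref{cor:most}, the joint distribution of $\nu_1,\dots,\nu_{100}$ is within $100(\eta+1/n)$ of $\mathsf M^{\otimes100}$. Together with \eqref{eq:iid}, this gives
\begin{equation}\label{eq:runs}
 \EV\TV{\nu_1*\dots*\nu_{100}-\upsilon}\le100\eta+o(1).
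\end{equation}

\emph{Step 3: a typical initial tree.} Run the $B$-stirring during the even phases only, and let $\sigma$ be its value at time $200T$. Given $X$, it has law $\nu_1*\dots*\nu_{100}$. By Lemma \ref{lem:invisible}, the law of $\sigma X_{200T}$ given $X_0$ is $\mu=P_{200T}(X_0,\cdot)$. Thus \eqref{eq:runs} yields
\[
 \EV\TV{\mu-U_B\mu}\le100\eta+o(1).
\]
Since $U_B$ commutes with the semigroup, Corollary \ref{cor:most} gives $\EV\TV{U_B\mu-\pi}\le\eta+1/n$. So the function $d(t)=\TV{P_{200T}(t,\cdot)-\pi}$ has mean at most $101\eta+o(1)$ under $\pi$.

\emph{Step 4: an arbitrary initial tree.} The function $d$ takes values in $[0,1]$ and depends only on the shape. By Proposition \ref{prop:shape}, for every $t\in\Omega_n$,
\[
 \TV{P_{201T}(t,\cdot)-\pi}\le P_Td(t)\le\eta+\EV d\le102\eta+o(1)<\tfrac14.\qedhere
\]
\end{proof}

\appendix

\section{Random convolutions on the symmetric group}\label{app:conv}

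We use the standard representation theory of $S_N$; see \cite{Diaconis}. The irreducible representation indexed by a partition $\lambda$ has dimension $d_\lambda$, and $\hat\nu(\lambda)$ denotes the mean of its unitary matrices under $\nu$. The first row and column of $\lambda$ have lengths $\lambda_1$ and $\lambda_1'$.

Suppose that $\lambda_1=N-k\ge k$, and let $\mu$ be $\lambda$ without its first row. Then
\begin{equation}\label{eq:dim}
 \binom{N-k}kd_\mu\le d_\lambda\le\binom Nkd_\mu .
\end{equation}
Both bounds count standard tableaux. For the lower bound, put $1,\dots,k$ in the first row and any $k$ of the other entries below it.

\begin{proof}[Proof of Lemma \ref{lem:conv}]
Put $D=N^{0.9}$ and $k_0=\lfloor N^{0.95}\rfloor$. By conjugation invariance and Schur's lemma, $\EV[\hat\nu(\lambda)\hat\nu(\lambda)^*]=a_\lambda I$ for some $a_\lambda\in[0,1]$. Plancherel's formula and independence give
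\begin{equation}\label{eq:planch}
 \EV\TV{\nu_1*\dots*\nu_{100}-\upsilon}^2\le\sum_{\lambda\ne(N)}d_\lambda^2\,a_\lambda^{100}
 \qquad\text{and}\qquad\sum_\lambda d_\lambda^2\,a_\lambda\le e^D.
\end{equation}
The sign representation contributes at most $\EV[\nu(\sgn)^2]$ to the first sum. We group the other terms by their level $k=N-\max\{\lambda_1,\lambda_1'\}\ge1$.

\emph{Step 1: levels $k>k_0$.} We claim that $d_\lambda\ge e^D$ for large $N$. We may assume that $\lambda_1\ge\lambda_1'$. If $\lambda_1\ge k_0$, keep the first row and $j=\lfloor k_0/3\rfloor$ further boxes. Applying \eqref{eq:dim} to this subdiagram gives $d_\lambda\ge\binom{\lambda_1}j\ge3^j$. If $\lambda_1<k_0$, then every hook has length at most $2k_0$, so $d_\lambda\ge N!/(2k_0)^N\ge2^N$. This proves the claim.

By the second part of \eqref{eq:planch}, these $\lambda$ have $a_\lambda\le e^{-D}$, and together they contribute at most $e^De^{-99D}$.

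\emph{Step 2: levels $1\le k\le k_0$.} Suppose first that $\lambda_1=N-k$, and let $\mu$ be as in \eqref{eq:dim}. Let $\xi=\sigma\sigma'^{-1}$, where $\sigma$ and $\sigma'$ are conditionally independent samples from $\nu$. The law of $\xi$ has density at most $e^D$. In the irreducible representation $\lambda$, the expected trace of $\xi$ is $d_\lambda a_\lambda$; in particular it is nonnegative in every irreducible representation.

By Pieri's rule, $\lambda$ occurs in the representation induced from $\mu\otimes(N-k)$ on $S_k\times S_{N-k}$. The trace of $\xi$ in this induced representation has modulus at most $d_\mu I_k$, where $I_k$ is the number of $\xi$-invariant sets of size $k$. Hence
\begin{equation}\label{eq:induced}
 d_\lambda a_\lambda\le d_\mu\,\EV I_k .
\end{equation}
Tensoring with the sign representation gives the same bound for the conjugate of $\lambda$.

Let $c_j$ be the number of $j$-cycles of a permutation. Put $p=2k_0/k\ge2$ and $Z=\prod_j(1+p^{-j})^{c_j}$. Invariant sets are unions of cycles, so $I_k\le p^kZ$. Under $\upsilon$, the joint factorial moments of the $c_j$ are at most those of independent Poisson variables with means $1/j$. Since $(1+p^{-j})^p-1\le2p^{1-j}$, it follows that
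\[
 \upsilon(Z^p)\le\exp\Big(\sum_{j\ge1}\frac{2p^{1-j}}j\Big)\le e^4 .
\]
By Jensen's inequality and the density bound, $\EV Z(\xi)\le e^{(D+4)/p}\le e^k$. Thus $\EV I_k\le(2ek_0/k)^k$.

By \eqref{eq:dim}, $d_\lambda\ge(N/2k)^kd_\mu$. So \eqref{eq:induced} gives $a_\lambda\le(4ek_0/N)^k\le N^{-k/40}$ for large $N$. Again by \eqref{eq:dim}, the sum of $d_\lambda^2$ over level $k$ is at most $2\binom Nk^2k!\le2N^{2k}$. These levels therefore contribute at most $2\sum_{k\ge1}N^{-k/2}=o(1)$.
\end{proof}

\section{A bound on the relaxation time}\label{app:gap}

For $\varphi\colon\Omega_n\to\BR$ with mean zero, let
\[
 R(\varphi)=\langle\varphi,L^{-1}\varphi\rangle=\sup_F\frac{\langle\varphi,F\rangle^2}{\cE(F)}.
\]
Let $t|_l\in\Omega_l$ be the cladogram spanned by the leaves $1,\dots,l$ of $t$. Let $\rho_l(n)$ be the maximum of $R(\varphi)$ over functions $\varphi$ of $t|_l$ with mean zero and norm one. We first bound $\rho_l(n)$ and then compare it with $\tau_n$.

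\begin{proposition}\label{prop:res}
For each $l\ge4$ there is $C_l$ such that $\rho_l(n)\le C_l\,n^{31/32}$ for all $n\ge l$.
\end{proposition}

\begin{proof}
Let $\varphi$ have mean zero and norm one on $\Omega_n$. Define $\varphi^+(t,g)=\varphi(t)$ on $\Omega_{n+1}$, and put $m=2n-3$. We show that
\begin{equation}\label{eq:onestep}
 m\,R(\varphi^+)\le\big(m+\tfrac{31}{16}\big)R(\varphi)+1 .
\end{equation}
Then $R+1$ grows by a factor of at most $1+31/(16m)$ at each insertion, and the proposition follows by iteration from $n=l$.

\emph{Step 1: correlations of the gradient.} This step expands $L^2$, as in Knabe \cite{Knabe}. Let $G=L^{-1}\varphi$ and $j_e=\nabla_eG$, so that $\sum_ej_e=\varphi$. Let $A_d=\EV\sum j_ej_{e'}$, where the sum is over ordered pairs of internal edges at distance $d$, and adjacent edges are at distance one. Then $A_0=R(\varphi)$ and $\sum_dA_d=1$.

Contracting two edges at distance $d\ge2$ and resolving them gives nine trees, in all of which the distance is $d$. On these trees $\nabla_e$ and $\nabla_{e'}$ are commuting orthogonal projections. Hence
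\begin{equation}\label{eq:sumrule}
 A_d\ge0\quad\text{for }d\ge2,\qquad\text{and so}\qquad A_0+A_1\le1 .
\end{equation}
Two adjacent edges give a copy of $\Omega_5$, which is the line graph of the Petersen graph. There $L$ has eigenvalues $0,\frac23,\frac53,2$. So the average of $(j_e+j_{e'})^2$ over these fifteen trees is at least $\frac23$ times that of $j_e^2+j_{e'}^2$. Writing $\deg e$ for the number of internal edges adjacent to $e$, we obtain $3A_1\ge-\EV\sum_e(\deg e)\,j_e^2$.

Say that a vertex has type $i$ if it meets $i$ internal edges, and let $x_i=\EV\sum_{v\text{ of type }i}\sum_{e\ni v}j_e^2$. Then $x_2+x_3\le2A_0$, so
\[
 -3A_1\le x_2+2x_3\le4A_0-x_2 .
\]
Let $A_1'$ be the part of $A_1$ from pairs that meet at a vertex of type three. The remaining part is at least $-x_2$. Therefore
\begin{equation}\label{eq:type3}
 A_1'\le A_1+x_2\le4(A_0+A_1)\le4 .
\end{equation}

\emph{Step 2: moving the new leaf away from $e$.} For an internal vertex $v$ and an edge $g\ni v$, let $b(v,g)$ be the vector, indexed by incident vertex--edge pairs, that equals $1$ at $(v,g)$, equals $-\frac12$ at the other two pairs containing $v$, and vanishes elsewhere. For an internal edge $e$ put
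\[
 \psi_e=\frac12\sum_{v\in e}b(v,e)+\frac16\sum_{e'}b(v_{e'},e').
\]
Here $e'$ runs over the internal edges adjacent to $e$, and $v_{e'}$ is the endpoint of $e'$ not on $e$. For any $F$ on $\Omega_{n+1}$,
\begin{equation}\label{eq:route}
 \sum_v\sum_{g\ni v}\psi_e(v,g)\big(F(t,g)-\bar F_v(t)\big)=F(t,e)-\sum_{g\ne e}a_e(g)F(t,g),
\end{equation}
where $a_e(g)$ equals $\frac14$ for pendant edges adjacent to $e$, equals $\frac1{12}$ for internal edges adjacent to $e$ and for edges at distance two, and vanishes otherwise. These weights sum to one and are constant on the fibre of $e$.

We have $|b(v,g)|^2=\frac32$, and $b(v,g)\cdot b(v,g')=-\frac34$ for $g\ne g'$. It follows that
\[
 |\psi_e|^2=\frac34+\frac{\deg e}{24},\qquad\sum_ga_e(g)^2=\frac14-\frac{\deg e}{24}.
\]
For adjacent edges, $\psi_e\cdot\psi_{e'}=-\frac3{16}+\frac18+\frac18=\frac1{16}$, with a further $\frac1{24}$ if they meet at a vertex of type three. At distances two and three the product is $-\frac18$ and $-\frac1{48}$, and at larger distances it is zero.

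\emph{Step 3: the energy.} Since $j_e$ sums to zero over each fibre of $e$, \eqref{eq:route} gives
\begin{align*}
 m\langle\varphi^+,F\rangle&=\EV\sum_ej_e\sum_gF(t,g)\\
 &=\EV\sum_e\sum_{g\ne e}j_e\,(1+a_e(g))\,\nabla_eF(\cdot,g)+\EV\sum_v\sum_{g\ni v}\Big(\sum_ej_e\psi_e(v,g)\Big)\big(F(t,g)-\bar F_v(t)\big).
\end{align*}
Apply the Cauchy--Schwarz inequality and \eqref{eq:insert}. As $\sum_{g\ne e}(1+a_e(g))^2=m+1+\sum_ga_e(g)^2$, we get
\begin{align*}
 m\,R(\varphi^+)&\le\EV\sum_ej_e^2\Big(m+1+\sum_ga_e(g)^2\Big)+\EV\Big|\sum_ej_e\psi_e\Big|^2\\
 &=(m+2)A_0+\frac{A_1}{16}+\frac{A_1'}{24}-\frac{A_2}8-\frac{A_3}{48}.
\end{align*}
Now \eqref{eq:sumrule} and \eqref{eq:type3} give \eqref{eq:onestep}.
\end{proof}

\begin{proposition}\label{prop:few}
There are $l$ and $C$ such that $\tau_n\le C\rho_l(n)$ for all large $n$.
\end{proposition}

\begin{proof}
Let $K$ be a large constant, to be chosen in Step 3, and put $r=t|_K$. Each edge $g$ of $r$ corresponds to a path in $t$. This path and the subtrees attached to its interior form the \emph{piece} of $g$. We give each label $x>K$ the \emph{colour} $g$ of its piece.

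A colouring with $n_g$ labels of colour $g$ arises from $\prod_g(2n_g-1)!!$ trees. So, given $r$, we may generate the colours as independent samples from a Dirichlet$(\frac12,\dots,\frac12)$ vector $p$. Given $r$ and the colours, the pieces are independent and uniform. Let $\Pi$ denote conditional expectation given $r$ and the colours. Let $V_k$ be the span of the functions of $r$ and the colours of at most $k$ labels, and let $\Pi_k$ be the orthogonal projection onto $V_k$.

List the internal vertices of $r$ in order of non-increasing distance from leaf $1$. The three pieces at the $i$th vertex form a block. Let $Q_i$ be the orthogonal projection that averages over this block, given its labels and the rest of the tree. Put
\[
 Q=Q_1\cdots Q_{K-2},\qquad\cD(f)=\sum_i\|f-Q_if\|^2 .
\]

\emph{Step 1.} We show that there is $k=k(K)$ such that, for all $f$,
\begin{equation}\label{eq:lowdeg}
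 \|f\|^2\le15\,\cD(f)+4\,\|\Pi_kf\|^2 .
\end{equation}
Tensorization of variance over the pieces gives $\|f-\Pi f\|^2\le3\cD(f)$. For any $h$ we have $\|f-Q_ih\|^2\le\|f-Q_if\|^2+\|f-h\|^2$. Hence $\|f-Q\Pi f\|^2\le4\cD(f)$.

Fix $r$. On colourings, $Q_i$ draws a Dirichlet$(\frac12,\frac12,\frac12)$ vector and uses it to recolour the labels in its block independently. So $Q^*Q=\EV[M^{\otimes(n-K)}]$ on functions of the colours, where $M$ is a random stochastic matrix whose law does not depend on $n$. By our ordering of the vertices, the column of $M$ for the edge at leaf $1$ is almost surely positive. Let $\delta>0$ be its smallest entry. Then $M$ contracts functions modulo constants by a factor $1-\delta$ in the oscillation norm.

The operator $Q^*Q$ preserves each $V_j$. The quotient $V_j/V_{j-1}$ is a direct sum of $j$-fold tensor powers of the space of functions modulo constants. So the eigenvalues of $Q^*Q$ on this quotient are at most $\EV(1-\delta)^j$. Choose $k$ with $\EV(1-\delta)^k\le1/16$ for every $r\in\Omega_K$. As $Q^*Q$ is self-adjoint, $\|Q(\Pi f-\Pi_kf)\|\le\|f\|/4$. Therefore $\|f\|\le2\cD(f)^{1/2}+\|f\|/4+\|\Pi_kf\|$, which implies \eqref{eq:lowdeg}.

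\emph{Step 2.} Put $l=K+2k$. We show that there is $C=C(K)$ such that
\begin{equation}\label{eq:Vk}
 R(\varphi)\le C\rho_l(n)\|\varphi\|^2\qquad\text{for all }\varphi\in V_k\text{ with mean zero}.
\end{equation}
The top eigenspace of the form $R$ on this space is invariant under permutations of the labels above $K$. Since $V_k$ is spanned by functions of $r$ and $k$ colours, one such function has a nonzero projection $\varphi$ onto the eigenspace. By symmetry we may take its labels to be $K+1,\dots,K+k$. Then $\varphi$ is invariant under $\Gamma=\Sym(\{K+k+1,\dots,n\})$, and it suffices to prove \eqref{eq:Vk} for this $\varphi$.

Being a $\Gamma$-invariant element of $V_k$, the function $\varphi$ is the $\Gamma$-average of a function $h$ of $r$ and the colours of $K+1,\dots,l$. We may take $h$ symmetric in its last $k$ colours. Conditioning on $r$, $p$ and the first $k$ colours sends $h$ and $\varphi$ to the same function $\hat h$. This is a homogeneous polynomial of degree $k$ in $p$, and its coefficients determine $h$. So $h\mapsto\hat h$ is an injective linear map between finite-dimensional normed spaces that do not depend on $n$. Hence $\|h\|\le C\|\hat h\|\le C\|\varphi\|$. By convexity, $R(\varphi)\le R(h)\le\rho_l(n)\|h\|^2$, which proves \eqref{eq:Vk}.

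If $f$ has mean zero, then $\|\Pi_kf\|^4=\langle\Pi_kf,f\rangle^2\le R(\Pi_kf)\,\cE(f)$. So \eqref{eq:Vk} gives
\begin{equation}\label{eq:Pik}
 \|\Pi_kf\|^2\le C\rho_l(n)\,\cE(f).
\end{equation}

\emph{Step 3.} Put $\epsilon=120^{-2}$, and let $N_\epsilon(t)\le K$ be the number of blocks with more than $\epsilon n$ leaves. Each edge of $t$ lies in at most two blocks. By \eqref{eq:block} and Lemma \ref{lem:mono},
\begin{equation}\label{eq:Dbound}
 \cD(f)\le2\sqrt\epsilon\,\tau_n\,\cE(f)+\EV[f^2N_\epsilon].
\end{equation}
Fix $t$ and embed it in the plane, so that its leaves are cyclically ordered. The labels of each colour occupy at most two arcs. For large $n$, a block with more than $\epsilon n$ leaves thus yields an arc of at least $\epsilon n/7$ leaves with no label in $[K]$. Divide the circle into $\lceil20/\epsilon\rceil$ nearly equal arcs; one of them must then miss $[K]$. So, for a uniform permutation $\sigma$, the mean of $N_\epsilon(\sigma t)$ is at most $K\lceil20/\epsilon\rceil(1-\epsilon/25)^K$. Choose $K$ so that this is at most $1/30$.

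Let $f$ have mean zero. Apply \eqref{eq:lowdeg}, \eqref{eq:Pik} and \eqref{eq:Dbound} to all relabellings of $f$, which have the same norm and energy, and average. This gives
\[
 \|f\|^2\le\tfrac14\tau_n\,\cE(f)+\tfrac12\|f\|^2+C\rho_l(n)\,\cE(f).
\]
Hence $\tau_n\le\frac12\tau_n+2C\rho_l(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Propositions \ref{prop:res} and \ref{prop:few} give $\tau_n\le Cn^{31/32}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
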